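\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem{case}{Case}
\newtheorem{scase}{Subcase}[case]

\newcommand{\Uu}{\mathcal U}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\cut}{\setminus}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{{}^\frown}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\dom}{\mathrm{dom}}
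\newcommand{\rg}{\mathrm{rg}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\rS}{\mathrm{r}\Sigma}

\begin{document}

\title{Arbitrary iteration trees on $\lambda$-indexed mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a normal iteration strategy for a $\lambda$-indexed premouse $M$. We extend $\Sigma$ to all iteration trees which do not move generators along their branches, with no other restriction on the order of the extenders or on the choice of predecessors. If $\Sigma$ is unique, or has the weak Dodd--Jensen property, we extend it to all iteration trees. In both cases, every model reached without artificial drops is a normal $\Sigma$-iterate. Hence a countable premouse is iterable for arbitrary trees iff it is iterable for stacks of normal trees, and for sound premice projecting to $\om$, normal iterability suffices.
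\end{abstract}

\section{Introduction}

Each successor step of an iteration tree involves two choices: an extender from the last model, and a model to apply it to. Usually a rule restricts the first choice and determines the second. For $\lambda$-indexed premice (\emph{J-premice}), the standard \emph{J-rules} require increasing indices, and apply $E_\alpha$ to the first $M_\beta$ with $\crit(E_\alpha)<\lambda(E_\beta)$. The original trees of Martin and Steel \cite{martinsteel} need not follow such a rule. So it is natural to ask, as is done at the start of \cite{stacks}, whether a normally iterable premouse is iterable for non-normal trees.

Two kinds of positive answer are known. The first concerns changes of rule. Schlutzenberg \cite{source} proved that J-iterability is equivalent to iterability under two versions of the Mitchell--Steel rules, the \emph{weakly-MS} and \emph{lifting-MS} rules, which use $\nu(E_\beta)$ in place of $\lambda(E_\beta)$. This complements the translation of strategies by Fuchs \cite{fuchs}, and assumes nothing about the strategy.

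The second concerns stacks of normal trees. By work of Schlutzenberg \cite{stacks,fullnorm} and Steel \cite{steelbook}, a normal strategy with suitable condensation extends to stacks, and the resulting iterates are normal iterates; see also Jensen \cite{jensen} and Siskind--Steel \cite{siskindsteel}. Much earlier, Mitchell's preliminary notes \cite{mitchell} had stated a reduction of arbitrary trees to normal ones, under different hypotheses and for trees without drops.

Here we dispense with rules. We first show that every J-strategy extends to all \emph{non-overlapping} trees. This class contains the trees of all three rules above, and allows extenders in any order of length and predecessors chosen freely at each step. We then show that a strategy with a simple condensation property extends to \emph{all} trees. Unique strategies and weak Dodd--Jensen strategies have this property. The precise statements are Theorem \ref{tm:main} and Corollary \ref{cor:main}.

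We have not been able to remove the hypothesis on the strategy from the second result, except for trees of length at most $\om+1$. Corollary \ref{cor:main} shows that, for countable premice, normal iterability implies iterability for all trees iff it implies iterability for stacks. Whether it does is the first part of \cite[Question 1.3]{stacks}.

The successor step of our conversion is the one-step full normalization introduced by Steel (see \cite{steelbook,fullnorm}), and \S\ref{sec:copy} is a special case of the method of tree embeddings, in a form suited to our purpose. The new ingredient is the limit step, where we must find a cofinal branch through a tree which does not evidently have one.

\subsection{Notation}

We work in $\mathsf{ZFC}$ and follow the notation of \cite{source} and the fine structure of \cite{fullnorm}. All premice are J-premice. Throughout, $\Omega>\om$ is regular, $m<\om$, and $M$ is an $m$-sound premouse. (Degree $\om$ for $M$ amounts to degree $0$ for $\mathcal J(M)$.) A \emph{J-tree} is a J-$m$-maximal tree on $M$, and a \emph{J-strategy} is a J-$(m,\Omega+1)$-strategy for $M$.

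Each extender $E$ is the active extender of a premouse $\ex(E)$. With $\kappa=\crit(E)$, we put $\dom(E)=\ex(E)|(\kappa^+)^{\ex(E)}$. The strict supremum of the generators of $E$ is $\nu(E)$, and $P^\pv$ is $P$ without its active extender.

\section{Arbitrary trees on J-mice}\label{sec:trees}

\begin{dfn}
A \emph{level} is a pair $A=(P,k)$ where $k<\om$ and $P$ is a $k$-sound premouse. We write $(Q,l)\ins(P,k)$ iff $Q\pins P$, or $Q=P$ and $l\le k$. We identify $M$ with $(M,m)$, and any other premouse $P$ with $(P,0)$.

A \emph{domain} is a passive premouse $e$ with a largest cardinal $\mu(e)$. It is \emph{total} in $(P,k)$ iff $e=P|(\mu(e)^+)^P$ and $\mu(e)<\rho_k^P$; we allow $e=P$. If $e\ins A$, then $A[e]$ is the largest level $B\ins A$ in which $e$ is total.

If $\dom(E)\ins A$, then $E\cdot A$ is the ultrapower of $A[\dom(E)]$ by $E$, formed at the degree of that level and given that degree. We say that $E$ \emph{applies to} $A$ iff $\dom(E)$ is total in $A$. Otherwise there is a \emph{drop}.
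\end{dfn}

Two domains total in the same level are $\ins$-comparable. If $e$ is total in $A$, then $e$ is total in every $B$ with $e\ins B\ins A$, and every domain total in $e$ is total in $A$.

\begin{dfn}
A \emph{tree} $\Uu$ on $M$ consists of an iteration tree order, levels $U_\alpha$ with $U_0=M$, and extenders $F_\gamma$, such that:
\begin{enumerate}
\item $\ex(F_\gamma)\ins U_\gamma$.
\item Writing $\beta_\gamma=\pred^\Uu(\gamma+1)$, we have $U_{\gamma+1}=F_\gamma\cdot N_\gamma$ for some level $N_\gamma$ with $\dom(F_\gamma)\ins N_\gamma\ins U_{\beta_\gamma}$. The tree \emph{drops} here iff $N_\gamma[\dom(F_\gamma)]\neq U_{\beta_\gamma}$.
\item For limit $\theta$, the branch $[0,\theta)_\Uu$ is cofinal in $\theta$ and drops finitely often, and $U_\theta$ is its direct limit.
\end{enumerate}
We call $\Uu$ \emph{maximal} iff $N_\gamma=U_{\beta_\gamma}$ for all $\gamma$, and \emph{non-overlapping} iff $\nu(F_\alpha)\le\crit(F_\gamma)$ whenever $\alpha+1\le^\Uu\beta_\gamma$.

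In the iteration game for a class of trees, player I chooses $F_\gamma,\beta_\gamma,N_\gamma$, staying in the class. Player II chooses the branches, and must keep all models well-defined and wellfounded. A \emph{strategy} for the class is a winning strategy for II. Trees have length at most $\Omega+1$ unless otherwise stated.
\end{dfn}

\begin{tm}\label{tm:main}
Let $\Sigma$ be a J-strategy for $M$.
\begin{enumerate}
\item\label{main:free} $\Sigma$ extends to a strategy for all non-overlapping trees. Its restriction to trees of length $\le\om+1$ extends to a strategy for all trees of length $\le\om+1$.
\item\label{main:all} Suppose that $\Sigma$ is the unique J-strategy for $M$, or that $M$ is countable and $\Sigma$ has the weak Dodd--Jensen property. Then $\Sigma$ extends to a strategy for all trees.
\end{enumerate}
In each case, if $\Uu$ is a maximal tree via the extension, of successor length $<\Omega$, then some J-tree via $\Sigma$ has the same last model and degree as $\Uu$. One main branch drops iff the other does, and if neither does, the two iteration maps are equal.
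\end{tm}

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item $M$ is J-$(m,\Omega+1)$-iterable iff it is iterable for all non-overlapping trees.
\item If $M$ is $(m+1)$-sound and $\rho_{m+1}^M=\om$, then $M$ is J-$(m,\Omega+1)$-iterable iff it is iterable for all trees.
\item If $M$ is countable, then $M$ is $(m,\Omega,\Omega+1)^*$-iterable iff it is iterable for all trees.
\end{enumerate}
\end{cor}

\begin{proof}
Part 1 is immediate, and a premouse as in part 2 has at most one J-strategy. For part 3, every stack is a tree. Conversely, by \cite{wdj} and \cite[Theorem 1.2]{stacks}, a countable $M$ is $(m,\Omega,\Omega+1)^*$-iterable iff it has a J-strategy with the weak Dodd--Jensen property.
\end{proof}

To see the idea, suppose that $\Uu$ applies $F_0$ to $U_0$ and $F_1$ to $U_1$, where $\lh(F_0)<\lh(F_1)$ and $\crit(F_1)<\lambda(F_0)$. A J-tree reaches $U_2$ by using $F_0$, then $F_1$, and then the active extender of $F_1\cdot\ex(F_0)$. This is the calculation behind \cite{source} and \cite{fullnorm}. The four models of this J-tree come from $M$ by applying the $F_\gamma$ with $\gamma$ in $\emptyset$, $\{0\}$, $\{1\}$ and $\{0,1\}$ respectively.

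In general we label each node of the J-tree with such a set of indices. At a limit stage of $\Uu$, the branches chosen by $\Sigma$ produce cofinal labels, but these can have gaps and need not be branches of $\Uu$. As long as gaps remain cofinally often, they supply a further extender for the J-tree. Labels grow along branches, so the process stops, and the last label determines a branch of $\Uu$.

We need some facts about ultrapowers by sequences.

\begin{dfn}
Let $S$ be a wellordered sequence of extenders. We form $S\cdot A$ by applying the operations $B\mapsto E\cdot B$ in order, with direct limits at limit steps. We say that $S\cdot A$ \emph{exists} iff every step is defined, there are finitely many drops, and all models are wellfounded. We say that $S$ \emph{applies to} $A$ iff each term applies to the (wellfounded) level produced by the earlier terms. In that case $i_S^A$ is the resulting map.

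We write $S\sim_A T$ iff $S\cdot A$ and $T\cdot A$ exist and are equal, $S$ applies to $A$ iff $T$ does, and in that case $i_S^A=i_T^A$.

Suppose that $S$ applies to $A$, with wellfounded result, and $e$ is total in $A$. Then $S_e$ is the subsequence of those terms whose critical point is at most the current image of $\mu(e)$.
\end{dfn}

In the last situation $S_e$ applies to $e$, the domain $S_e\cdot e$ is total in $S\cdot A$, and $i^e_{S_e}=i^A_S\rest e$. This is because the functions into $e$ used in an ultrapower of $A$ with critical point $\le\mu(e)$ belong to $e$. So $S_e$ depends only on $S$ and $e$. Note also that $\sim$ respects concatenation, and that $E\cdot\dom(E)=\ex(E)^\pv$.

A $k$-sound premouse is \emph{$k$-standard} iff it satisfies the instances of the condensation lemma listed in \cite[\S2]{fullnorm}. We use only the following facts from \cite[\S\S1--2]{fullnorm}. The second is part of Steel's dropdown preservation lemma, proved there.
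\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $k$-standardness follows from $(k,\om_1,\om_1+1)^*$-iterability. It passes to smaller levels. It is an $\mathrm r\Pi_1$ property if $k=0$ and an $\mathrm r\Pi_k(\vec p_k)$ property otherwise, so near $k$-embeddings preserve it.
\item\label{S2} Let $B\pins A$ be standard levels. If $S$ applies, with wellfounded result, to every $B'$ with $B\ins B'\ins A$, then $S\cdot B\pins S\cdot A$.
\end{enumerate}

\begin{lem}
If $M$ has a J-strategy, then $M$ is $m$-standard.
\end{lem}
\begin{proof}
Let $H$ be the collapsed $\rS_{m+1}$ hull of $\vec p_m^M$ in $M$. The uncollapse is a near $m$-embedding, so $H$ is $(m,\om_1+1)$-iterable. Since $H$ is $(m+1)$-sound and $\rho_{m+1}^H=\om$, its strategy has the Dodd--Jensen property. So $H$ is $(m,\om_1,\om_1+1)^*$-iterable by \cite[Theorem 1.2]{stacks}. Now use \ref{S1}.
\end{proof}

Fix a J-strategy $\Sigma$ for $M$. From now on all levels are standard.

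\begin{lem}\label{lem:mono}
Suppose that $S\cdot A$ exists.
\begin{enumerate}
\item\label{mono:1} If $B\ins A$ and $S$ applies to $B$, then $S\cdot B$ exists and $S\cdot B\ins S\cdot A$. If $S$ also applies to $A$, then it applies to all levels between $B$ and $A$, and preserves their strict order.
\item\label{mono:2} If $S$ applies to a domain $e\ins A$, then it applies to $A[e]$, and
\[(S\cdot A)[S\cdot e]=S\cdot(A[e]).\]
Moreover, $e$ is total in $A$ iff $S$ applies to $A$ and $S\cdot e$ is total in $S\cdot A$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{mono:1}: Suppose first that $S$ applies to $A$, and induct on its length. Each term applies to the current images of $B$ and $A$, hence to all levels between them. The ultrapowers of these levels embed into segments of $S\cdot A$, so they are wellfounded, and \ref{S2} applies. In general, cut $S$ at its finitely many drops. At a drop, the term applies to the current image of $B$, which is therefore a segment of the level to which we drop.

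Part \ref{mono:2}: Let $B=A[e]=(Q,k)$. At each step the domain of the term is total in the image of $e$, which is total in the image of $B$. So $S$ applies to $B$, and we are done if $B=A$. Otherwise $Q$ is $(k+1)$-sound with $\rho_{k+1}^Q\le\mu(e)$. Then $S\cdot B$ is the $\rS_{k+1}$ hull of $\mu(S\cdot e)$ and a finite set, so $S\cdot e$ is not total in any larger level. Now use part \ref{mono:1}.
\end{proof}

The next two lemmas are the usual commutativity calculations.

\begin{lem}\label{lem:swap}
Suppose that $S$ applies to $\ex(G)$ and $S\cdot\ex(G)=\ex(G')$. Let $d=\dom(G)\ins A$, and suppose that $G'\cdot(S_d\cdot A)$ exists. Then $G\cdot A$ exists, $S$ applies to it, and
\[\langle G\rangle\conc S\ \sim_A\ S_d\conc\langle G'\rangle.\]
\end{lem}
\begin{proof}
We have $\dom(G')=S_d\cdot d$, so by Lemma \ref{lem:mono}(\ref{mono:2}) we may assume that $d$ is total in $A$. Let $k$ be the degree of $A$. Let $G_i$ be the image of $G$ under the first $i$ terms of $S$, and $A_i$ the image of $A$ under those of them which lie in $S_d$. Put $N_i=G_i\cdot A_i$.

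The Shift Lemma gives commuting $k$-embeddings $\sigma_{il}:N_i\to N_l$ which extend the maps $\ex(G_i)\to\ex(G_l)$ and commute with the ultrapower maps. So each $N_i$ is wellfounded. For limit $l$, $N_l$ is the direct limit. Let $E$ be term $i$ of $S$. Both $\ex(G_{i+1})$ and $A_{i+1}$ are generated by $\lambda(E)$ over the images of their predecessors, and if $E$ is in $S_d$ then $\lambda(E)\le\crit(G_{i+1})$. So $N_{i+1}$ is generated by $\rg(\sigma_{i,i+1})\cup\lambda(E)$. Since $E$ is derived from $\sigma_{i,i+1}$, this map is the ultrapower map by $E$.
\end{proof}

\begin{lem}\label{lem:lim}
Let $S$ apply to a domain $e$ which is total in levels $A_\eta$ of degree $k$. Suppose that the $A_\eta$, and the $S\cdot A_\eta$, form direct systems under $k$-embeddings which commute with the maps $i_S^{A_\eta}$, and which fix $e$, respectively $S\cdot e$, pointwise. Let $A,A'$ be the limits, with $A'$ wellfounded. Then $A$ is wellfounded, $A'=S\cdot A$, and the induced map $\pi:A\to A'$ is $i_S^A$.
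\end{lem}
\begin{proof}
If $e$ is total in $B$, then $S\cdot B$ is generated by $\rg(i^B_S)\cup\mu(S\cdot e)$, so it is the ultrapower of $B$ by the long extender derived from $i^e_S$. Now $\pi$ is a $k$-embedding extending $i_S^e$, and $A'$ is generated by $\rg(\pi)\cup\mu(S\cdot e)$.
\end{proof}

\section{Copying for J-trees}\label{sec:copy}

Let $\Xx$ be a J-tree. We regard its models $M_\xi$ as levels, and write $\ex_\xi=\ex(E_\xi)$. For $\eta\le^\Xx\xi$, let $\vec E_{\eta\xi}$ be the sequence of extenders used along $(\eta,\xi]_\Xx$. For a level $B$, let $r(B)$ be the least $\eta$ with $B\ins M_\eta$. Coherence gives the following.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $\eta<\xi$, then $\ex_\eta^\pv$ is total in $M_\xi$ and in $\ex_\xi$. An active $X\ins M_\xi$ is a legal choice for $\ex_\xi$ iff $r(X)=\xi$. The predecessor of $\xi+1$ is $\eta=r(\dom(E_\xi))$, and $M_{\xi+1}=E_\xi\cdot M_\eta$.
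\item\label{N2} Let $e$ be total in $M_\xi$ or in $\ex_\xi$. Then $r(e)$ is the least $\eta<\xi$ with $\mu(e)<\lambda(E_\eta)$, or $\xi$ if there is none. If $r(e)<\xi$, then $e$ is total in every model and exit premouse after node $r(e)$, and iteration maps out of those models fix it pointwise.
\item\label{N3} If $\Xx$ is via $\Sigma$, then $\Xx\rest(r(B)+1)$ depends only on $B$, as it is obtained by iterating away least disagreements with $B$.
\end{enumerate}

\begin{dfn}
Let $\bar\eta,\eta$ be nodes of J-trees $\bar\Xx,\Xx$. We say that $S$ \emph{carries $\bar\eta$ to $\eta$} iff $\vec E^{\bar\Xx}_{0\bar\eta}\conc S\sim_M\vec E^\Xx_{0\eta}$.
\end{dfn}

\begin{lem}\label{lem:copy}
Let $\bar\Xx,\Xx$ be J-trees with last nodes $\bar\xi,\xi$, and let $X\ins M^{\bar\Xx}_{\bar\xi}$ be active with $r(X)=\bar\xi$. Suppose that:
\begin{enumerate}[label=--]
\item $S$ carries $\bar\xi$ to $\xi$, $S$ applies to $X$, and $r(S\cdot X)=\xi$;
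\item $S_e$ carries $r(e)$ to $r(S_e\cdot e)$, for each $e$ total in $X$.
\end{enumerate}
Let $\bar\Yy$ be a putative J-tree extending $\bar\Xx$ with $\ex_{\bar\xi}=X$. For as long as the resulting models are wellfounded, we can extend $\Xx$ to a J-tree $\Yy$ with $\ex^\Yy_{\xi+i}=S\cdot\ex^{\bar\Yy}_{\bar\xi+i}$, such that $\bar\xi+i\mapsto\xi+i$, for $i>0$, is an isomorphism of tree orders. For each $i>0$ with $M^\Yy_{\xi+i}$ wellfounded:
\begin{enumerate}
\item\label{copy:1} $M^{\bar\Yy}_{\bar\xi+i}$ is wellfounded, $S$ applies to it, and $S$ carries $\bar\xi+i$ to $\xi+i$.
\item\label{copy:2} If $e$ is total in $M^{\bar\Yy}_{\bar\xi+i}$ or $\ex^{\bar\Yy}_{\bar\xi+i}$, then either $e$ is total in $X$, or $S_e=S$ and there is $l>0$ with $r(e)=\bar\xi+l$ and $r(S\cdot e)=\xi+l$.
\item\label{copy:3} If $i=l+1$ and $d=\dom(E^{\bar\Yy}_{\bar\xi+l})$, then $\pred^\Yy(\xi+i)=r(S_d\cdot d)$, and
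$\langle E^{\bar\Yy}_{\bar\xi+l}\rangle\conc S\sim S_d\conc\langle E^\Yy_{\xi+l}\rangle$ over $M^{\bar\Yy}_{r(d)}$.
\item\label{copy:4} If $l>0$ and $\bar\xi+l<^{\bar\Yy}\bar\xi+i$, then
$\vec E^{\bar\Yy}_{\bar\xi+l,\bar\xi+i}\conc S\sim S\conc\vec E^\Yy_{\xi+l,\xi+i}$ over $M^{\bar\Yy}_{\bar\xi+l}$.
\end{enumerate}
\end{lem}
\begin{proof}
We induct on $i$. Suppose part \ref{copy:1} holds through $i$. Since $S$ applies to $X^\pv$, Lemma \ref{lem:mono} shows that it applies to all levels between $X^\pv$ and $M_{\bar\xi+i}$, and preserves their strict order. These include $\ex_{\bar\xi+i}$ and all $\ex^\pv_{\bar\xi+l}$ with $l<i$. So $S\cdot\ex_{\bar\xi+i}$ is a legal choice in $\Yy$. Part \ref{copy:2} also follows, by \ref{N2}, since an $e$ as there is either total in $X$ or extends $X^\pv$.

Let $d=\dom(E_{\bar\xi+i})$, now allowing $i=0$. Then $\dom(E_{\xi+i})=S_d\cdot d$. By hypothesis or by parts \ref{copy:1} and \ref{copy:2}, $S_d$ carries $r(d)$ to $r(S_d\cdot d)$, and the tree orders correspond as claimed. Lemma \ref{lem:swap} gives parts \ref{copy:1}, \ref{copy:3} and \ref{copy:4} at $i+1$.

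At a limit $i$ we use the corresponding branch. On a tail the drops correspond, by part \ref{copy:3}, and the iteration maps fix $X^\pv$ and $S\cdot X^\pv$ pointwise. So Lemma \ref{lem:lim} gives parts \ref{copy:1} and \ref{copy:4}.
\end{proof}

\begin{dfn}\label{dfn:cond}
Let $\bar\Xx,\Xx$ be J-trees whose last nodes $\bar\xi,\xi$ are limit ordinals $<\Omega$. Let $D$ be the set of domains $e$ total in $M^{\bar\Xx}_{\bar\xi}$ with $r(e)<\bar\xi$. We say that $S$ \emph{embeds} $\bar\Xx$ into $\Xx$ iff:
\begin{enumerate}
\item\label{emb:1} $S$ applies to $M^{\bar\Xx}_{\bar\xi}$ and carries $\bar\xi$ to $\xi$;
\item\label{emb:2} $S_e$ carries $r(e)$ to $r(S_e\cdot e)$, for each $e\in D$;
\item\label{emb:3} each term of $S$ is in $S_e$ for some $e\in D$, and the heights of these $S_e\cdot e$ have supremum $\sup_{\eta<\xi}\lambda(E^\Xx_\eta)$.
\end{enumerate}
We say that $\Sigma$ has \emph{ultrapower condensation} iff whenever this holds for some $S$, and $\Xx$ and $\bar\Xx\rest\bar\xi$ are via $\Sigma$, then $\bar\Xx$ is via $\Sigma$.
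\end{dfn}

In Lemma \ref{lem:copy}, if $i$ is a limit and $\bar\xi+i,\xi+i<\Omega$, then $S$ embeds $\bar\Yy\rest(\bar\xi+i+1)$ into $\Yy\rest(\xi+i+1)$.

Recall that $\Sigma$ has the \emph{weak Dodd--Jensen property}, relative to an enumeration $\langle x_n\rangle_{n<\om}$ of $M$, iff the following holds. Let $\Xx$ be via $\Sigma$ with last model $A$, let $B\ins A$ have degree $m$, and let $\pi:M\to B$ be a near $m$-embedding. Then $B=A$, the main branch does not drop, and $\langle i^\Xx(x_n)\rangle_n\le_{\mathrm{lex}}\langle\pi(x_n)\rangle_n$ in the order of constructibility. At most one J-strategy has this property for a given enumeration; see \cite[\S4.3]{outline} and \cite{stacks}. The next lemma is the analogue of Steel's observation, recorded in \cite{stacks}, that the property implies strong hull condensation.

\begin{lem}\label{lem:cond}
Under either hypothesis of Theorem \ref{tm:main}(\ref{main:all}), $\Sigma$ has ultrapower condensation.
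\end{lem}
\begin{proof}
Let $S,\bar\Xx,\Xx$ be as in the definition, and let $X$ be any legal choice for $\ex_{\bar\xi}$. Every $e\in D$ is total in $X$. So by clause \ref{emb:3}, $S$ applies to $X$ and $r(S\cdot X)=\xi$. For the same reason, if $e\notin D$ is total in $X$, then $S_e=S$, $r(e)=\bar\xi$ and $r(S\cdot e)=\xi$. So Lemma \ref{lem:copy} applies to every extension of $\bar\Xx$.

Define a J-strategy $\Sigma'$ as follows. At $\bar\Xx\rest\bar\xi$ it chooses the branch of $\bar\Xx$. An extension $\bar\Yy$ of $\bar\Xx$ is via $\Sigma'$ iff its copy $\Yy$ is via $\Sigma$. Elsewhere $\Sigma'$ follows $\Sigma$. It suffices to see that $\Sigma'=\Sigma$, which is clear if $\Sigma$ is unique.

In the other case we show that $\Sigma'$ has the weak Dodd--Jensen property. Let $\bar\Yy$ extend $\bar\Xx$ via $\Sigma'$, with last model $A$, and let $\pi:M\to B\ins A$ be as above. Let $j=i^A_S$. Then $j\circ\pi$ is a near $m$-embedding into the corresponding segment of the last model of $\Yy$. So $B=A$ and the main branch of $\Yy$ does not drop. Since $S$ carries the last node of $\bar\Yy$ to that of $\Yy$, the main branch of $\bar\Yy$ does not drop, and $j\circ i^{\bar\Yy}=i^\Yy\le_{\mathrm{lex}}j\circ\pi$. Hence $i^{\bar\Yy}\le_{\mathrm{lex}}\pi$.
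\end{proof}

\section{Tree conversion for arbitrary trees}\label{sec:conv}

In this section $\Sigma$ has ultrapower condensation. Let $\Uu$ be a maximal tree, played by player I against the strategy we are about to define. We identify a set $C$ of indices with the sequence $\langle F_\gamma\rangle_{\gamma\in C}$.

\begin{dfn}
A set $C$ of indices is a \emph{chain} iff the ordinal intervals $[\beta_\gamma,\gamma]$, for $\gamma\in C$, are pairwise disjoint. Let
\[Z(C)=\{\delta\mid\text{there is no }\gamma\in C\text{ with }\beta_\gamma<\delta\le\gamma\}.\]
\end{dfn}

The class $Z(C)$ is closed, and shrinks as $C$ grows. Two consecutive elements of $Z(C)$ are either $\beta_\gamma,\gamma+1$ with $\gamma\in C$, or $\delta,\delta+1$ with $\delta\notin C$. In the latter case $\delta$ is a \emph{gap}. If $C\sub\theta$ and $\theta$ is a limit, then $Z(C)\cap\theta$ is cofinal in $\theta$.

We will build J-trees $\Xx_\theta$ via $\Sigma$, of successor length $<\Omega$, and give each node $\xi$ a \emph{label} $C_\xi\sub\theta$. A superscript $\delta$ refers to $\Xx_\delta$, and we omit the superscript $\theta$. We require:
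\begin{enumerate}[label=(\Alph*),series=inv]
\item\label{A} $C_\xi$ is a chain, $M_\xi=C_\xi\cdot M$, and $C_0=\emptyset$. Labels increase continuously along branches. The set $C_\xi\mathbin{\triangle}C_{\xi+1}$ has a largest element, which is in $C_{\xi+1}$.
\end{enumerate}
For each node $\xi$ and each $\delta\in Z(C_\xi)\cap\theta$, writing $S=C_\xi\cut\delta$, we require:
\begin{enumerate}[resume*=inv]
\item\label{B} $C_\xi\cap\delta$ is the label of a node $\xi_\delta$ of $\Xx_\delta$.
\item\label{C} If $\eta<^{\Xx_\theta}\xi$, then $\eta_\delta\le^{\Xx_\delta}\xi_\delta$, and over $M^\delta_{\eta_\delta}$,
\[\vec E^\delta_{\eta_\delta\xi_\delta}\conc S\ \sim\ (C_\eta\cut\delta)\conc\vec E_{\eta\xi}.\]
\item\label{D} If $\xi=\zeta+1$ has predecessor $\eta$, and $\eta_\delta\ne\xi_\delta$, then $\xi_\delta$ is a successor $\bar\zeta+1$ with predecessor $\eta_\delta$, and $S$ applies to $\ex^\delta_{\bar\zeta}$, with result $\ex_\zeta$.
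\item\label{E} If $S$ applies to $M^\delta_{\xi_\delta}$ and $e$ is total in $M^\delta_{\xi_\delta}$, then $C_{r(S_e\cdot e)}=C^\delta_{r(e)}\cup S_e$.
\item\label{F} If $S$ applies to $M^\delta_{\xi_\delta}$ and $\xi_\delta$ is not last in $\Xx_\delta$, then $\xi$ is not last, $S$ applies to $\ex^\delta_{\xi_\delta}$, and $\ex_\xi\ins S\cdot\ex^\delta_{\xi_\delta}$. If equality holds, then $C_{\xi+1}=C^\delta_{\xi_\delta+1}\cup S$.
\end{enumerate}
Finally, with $B_\theta=\{\gamma\mid\gamma+1\le^\Uu\theta\}$, we require:
\begin{enumerate}[resume*=inv]
\item\label{G} The last label $C$ satisfies $C\sim_MB_\theta$, so the last model is $U_\theta$. If $\theta$ is a limit, then $C$ and $B_\theta$ agree on a tail of $\theta$.
\end{enumerate}

\begin{rem}
Distinct nodes have distinct models, hence distinct labels. We note some further consequences.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} By \ref{C} with $\delta=\eta=0$, we have $C_\xi\sim_M\vec E_{0\xi}$. So $S$ carries $\xi_\delta$ to $\xi$. Likewise, in \ref{E}, $S_e$ carries $r(e)$ to $r(S_e\cdot e)$. Comparing labels there, $r(e)<\xi_\delta$ implies $r(S_e\cdot e)<\xi$.
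\item\label{R2} A node in the common initial segment of $\Xx_\delta$ and $\Xx_\theta$ has the same label in both. This follows by induction on nodes, from continuity and \ref{F} with $S=\emptyset$.
\item\label{R3} If $\eta<\xi$, then there is $\gamma\in C_\xi\cut C_\eta$ with $C_\eta\cut\gamma\sub C_\xi$. For this relation is transitive, holds between consecutive labels, and persists when the second set is enlarged.
\item\label{R4} Let $\delta<\eps<\theta$ be in $Z(C_\xi)$. Then \ref{B}--\ref{F} for $(\xi,\delta)$ follow by composing those for $(\xi,\eps)$ with those for $(\xi_\eps,\delta)$ in $\Xx_\eps$. For \ref{F}, apply Lemma \ref{lem:mono}(\ref{mono:1}) to $C_\xi\cut\eps$ and the levels
\[\ex^\eps_{\xi_\eps}\ins(S\cap\eps)\cdot\ex^\delta_{\xi_\delta}\ins M^\eps_{\xi_\eps}.\]
So it suffices to treat all sufficiently large $\delta\in Z(C_\xi)\cap\theta$. In \ref{C} it likewise suffices to treat all sufficiently large $\eta<^{\Xx_\theta}\xi$.
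\item\label{R5} Let $\theta$ be a limit, and let $f$ be total in $M_\xi$ with $r(f)<\xi$. Then for all large $\delta$, we have $f=S_e\cdot e$ for some $e$ total in $M^\delta_{\xi_\delta}$ with $r(e)<\xi_\delta$. Indeed, $e$ exists because $M_\xi$ is the direct limit of the $M^\delta_{\xi_\delta}$, and \ref{E} gives $r(e)\neq\xi_\delta$ once $C_{r(f)}\cap\delta\ne C_\xi\cap\delta$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:conv}
Player II can choose the branches of $\Uu$ so that for every $\theta<\Omega$ there is a labelled tree $\Xx_\theta$ satisfying \ref{A}--\ref{G}.
\end{lem}
\begin{proof}
We proceed by recursion on $\theta$. The tree $\Xx_0$ is trivial.

\begin{case}\label{case:succ} $\theta=\gamma+1$.

Let $F=F_\gamma$, $\beta=\beta_\gamma$ and $d=\dom(F)$. Let $\xi=r(\ex(F))$ in $\Xx_\gamma$. We begin $\Xx_\theta$ with $\Xx_\gamma\rest(\xi+1)$, keeping the labels, and then use $F$. The predecessor of $\xi+1$ is $\zeta=r(d)$. Since $d\ins U_\beta$, \ref{N3} and \ref{R2} show that $\Xx_\beta$ and $\Xx_\gamma$ agree through node $\zeta$, labels included.

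If $\zeta$ is last in $\Xx_\beta$, then $M_{\xi+1}=U_\theta$, and we stop. Otherwise let $X=\ex^\beta_\zeta$. Then $d\pins X$, since $U_\beta$ is passive at the height of $X$. If $d$ is not total in $X$, then $M_\zeta[d]=X[d]=U_\beta[d]$. So again $M_{\xi+1}=U_\theta$, both trees drop at this step, and we stop.

Suppose that $d$ is total in $X$, and let $e$ be total in $X$. Then:
\begin{equation}\label{eq:two}
\begin{array}{l}
\text{if }e\pins d,\text{ then }\langle F\rangle_e=\emptyset\text{ and }r(e)\le\zeta;\\
\text{if }d\ins e,\text{ then }r(e)=\zeta\text{ and }r(F\cdot e)=\xi+1.
\end{array}
\end{equation}
The last equality holds since $\ex(F)^\pv\ins F\cdot e\ins M_{\xi+1}$. Likewise $r(F\cdot X)=\xi+1$. So we can use Lemma \ref{lem:copy}, with $S=\langle F\rangle$, to copy the rest of $\Xx_\beta$. At a limit, the branch which $\Sigma$ chooses for the copy corresponds to a wellfounded branch of the relevant initial segment of $\Xx_\beta$. By ultrapower condensation, this is the branch used in $\Xx_\beta$. So the whole copy is via $\Sigma$, and its last model is $F\cdot U_\beta=U_\theta$.

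In every case, label the new nodes by $C_{(\xi+1)+i}=C^\beta_{\zeta+i}\cup\{\gamma\}$. Then \ref{A} and \ref{G} hold. By \ref{R4}, it remains to check the old nodes with $\delta=\gamma$ and the new nodes with $\delta=\beta$.

For the old nodes $S=\emptyset$, and the only point is \ref{F} at $\xi$. If $\xi$ is not last in $\Xx_\gamma$, then $\ex(F)\pins\ex^\gamma_\xi$, as required. For the new nodes, \ref{B}--\ref{E} are given by Lemma \ref{lem:copy} and \eqref{eq:two}. Here we use that \eqref{eq:two} also holds for $e$ total in $M_\zeta$, when $F$ applies to $M_\zeta$. For \ref{F}, if $F$ applies to $M_\zeta$ and $\zeta$ is not last in $\Xx_\beta$, then $d$ is total in $X$, so all the remaining extenders were copied.
\end{case}

\begin{case}\label{case:lim} $\theta$ is a limit.

We build $\Xx=\Xx_\theta$ node by node, starting with $C_0=\emptyset$. We verify \ref{A}--\ref{E} for a node when it is created, and \ref{F} when we choose its extender or declare it last.

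\begin{scase}\label{scase:next} We have reached a node $\xi$, with label $C$.

Let $\delta,\eps$ range over the elements of $Z(C)\cap\theta$ above the finitely many drops in the formation of $C\cdot M$. So $C\cut\delta$ applies to $M^\delta_{\xi_\delta}$. If $\xi_\delta$ is last in $\Xx_\delta$ for all such $\delta$, we declare $\xi$ last.

Otherwise, \ref{F} for the earlier trees shows that for all large $\delta<\eps$, the premouse $X_\delta=\ex^\delta_{\xi_\delta}$ is defined, $C\cap[\delta,\eps)$ applies to it, and
\begin{equation}\label{eq:exit} X_\eps\ins(C\cap[\delta,\eps))\cdot X_\delta.\end{equation}
By Lemma \ref{lem:mono}, the levels $(C\cut\delta)\cdot X_\delta$ are segments of $M_\xi$ and are non-increasing in $\delta$. Let $X$ be their eventual value. As strict order is preserved, equality holds in \eqref{eq:exit} for all large $\delta<\eps$. So by \ref{F}, the chain $C^\delta_{\xi_\delta+1}\cup(C\cut\delta)$ is independent of large $\delta$. We take it as $C_{\xi+1}$, and set $\ex_\xi=X$. This gives \ref{F} for $\xi$.

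We check that $r(X)=\xi$. Let $\zeta<\xi$ and $f=\ex_\zeta^\pv$. For large $\delta$, we have $f=(C\cut\delta)_e\cdot e$ for some $e$ total in $X_\delta$. If $\zeta+1<\xi$, this holds by \ref{R5} and \ref{N2}. If $\zeta+1=\xi$, it holds with $e=(\ex^\delta_{\zeta_\delta})^\pv$, by the preceding step of the construction. So $f\pins X$, as required.

Now fix any large $\delta$, and let $S=C\cut\delta$. We claim that
\begin{equation}\label{eq:dom}
C_{r(S_e\cdot e)}=C^\delta_{r(e)}\cup S_e\quad\text{for every $e$ total in $X_\delta$.}
\end{equation}
If $e$ is total in $M^\delta_{\xi_\delta}$, this is \ref{E}. Suppose not. We show inductively that each term of $S$ is in $S_e$. By Lemma \ref{lem:mono}(\ref{mono:2}), the current image of $e$ is not total in that of $M^\delta_{\xi_\delta}$, whereas the domain of the term is. Both are total in the image of $X_\delta$, so the domain of the term is the smaller. Hence $S_e=S$, and $S\cdot e$ is not total in $M_\xi$. By \ref{N2}, $r(e)=\xi_\delta$ and $r(S\cdot e)=\xi$, which gives \eqref{eq:dom}.

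By \eqref{eq:dom} and \ref{R1}, Lemma \ref{lem:copy} applies to $\Xx_\delta\rest(\xi_\delta+1)$ and $\Xx\rest(\xi+1)$. Its conclusions for $i=1$, together with \eqref{eq:dom}, give \ref{A}--\ref{E} for $\xi+1$. In particular, if $d=\dom(E^\delta_{\xi_\delta})$, then the predecessor of $\xi+1$ has label $C^\delta_{r(d)}\cup S_d\sub C_{\xi+1}$.
\end{scase}

\begin{scase}\label{scase:lim} We have built $\Xx\rest\xi$, where $\xi<\Omega$ is a limit.

Let $[0,\xi)_\Xx=a=\Sigma(\Xx\rest\xi)$, and let $C_\xi$ be the chain $C=\bigcup_{\eta\in a}C_\eta$. Fix $\eta^*\in a$ above the drops of $a$. Let $\delta\in Z(C)\cap\theta$ be any ordinal above the drops in the formation of $C_{\eta^*}\cdot M$. Let $\eta$ range over $a\cut\eta^*$, and $\eps,\eps'$ over $Z(C)\cap[\delta,\theta]$. Put $\eta_\theta=\eta$.

By \ref{C}, the levels $M^\eps_{\eta_\eps}$ form a commuting grid. The maps in column $\eps$ are iteration maps of $\Xx_\eps$, and those in row $\eta$ are given by $C_\eta$. There are no drops in the grid, again by \ref{C}, because there are none in row $\eta^*$ or column $\theta$. Let $L_\eps$ be the direct limit of column $\eps$. It embeds into $L_\theta=M_\xi$, so it is wellfounded.

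\begin{clm}\label{clm:row}
For $\eps<\eps'$, the sequence $C\cap[\eps,\eps')$ applies to $L_\eps$, with result $L_{\eps'}$, and its map is the one induced by the grid.
\end{clm}
\begin{proof}
We induct on $\eps'$. Across a gap of $C$ the two columns coincide. At a limit point of $Z(C)$, each row is a direct limit, and direct limits commute. Consider the step from $\beta=\beta_\gamma$ to $\gamma+1$, where $\gamma\in C$, and let $d=\dom(F_\gamma)$. For large $\eta$ we have $\gamma\in C_\eta$, so $\eta_{\gamma+1}$ is the copy of $\eta_\beta$ made in Case \ref{case:succ}. If $\eta_\beta$ is eventually constant, there is nothing to prove. Otherwise the two columns eventually fix $d$ and $F_\gamma\cdot d$ pointwise, by \ref{N2}, and Lemma \ref{lem:lim} applies.
\end{proof}

\begin{clm}\label{clm:low}
If $e$ is total in $M^\eps_{\eta_\eps}$ and $r(e)<\eta_\eps$, then $(C\cut\eps)_e=(C_\eta\cut\eps)_e$.
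\end{clm}
\begin{proof}
Let $e'$ be the image of $e$ along row $\eta$ in column $\eps'\ge\eps$. By \ref{R1}, $r(e')<\eta_{\eps'}$, so the column fixes $e'$ pointwise from row $\eta$ on. Hence row $\eta$ and the limit row act identically on $e$ and its images. In either row, an index $\gamma\in C\cut\eps$ belongs to the subsequence in question iff the map from column $\beta_\gamma$ to column $\gamma+1$ moves some point of the image of $e$.
\end{proof}

\begin{clm}\label{clm:label}
$C\cap\delta$ is the label in $\Xx_\delta$ of $\bar\xi=\sup_\eta\eta_\delta$, and $\eta_\delta\le^{\Xx_\delta}\bar\xi$ for all $\eta$.
\end{clm}
\begin{proof}
This is clear if $\eta_\delta$ is eventually constant. Otherwise the $\eta_\delta$ determine a cofinal branch $\bar a$ of $\Xx_\delta\rest\bar\xi$, with model $L_\delta$. By ultrapower condensation, it suffices to show that $S=C\cut\delta$ embeds $(\Xx_\delta\rest\bar\xi)\conc\bar a$ into $\Xx\rest(\xi+1)$.

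Clause \ref{emb:1} of Definition \ref{dfn:cond} holds by Claim \ref{clm:row} and \ref{R1}. For clause \ref{emb:2}, choose $\eta$ with $r(e)<\eta_\delta$, and use Claim \ref{clm:low} and \ref{E} for $\eta$.

For clause \ref{emb:3}, continuity of labels gives cofinally many successors $\eta=\zeta+1\in a$ at which $\eta_\delta$ increases. For these, \ref{D} says that $\eta_\delta=\bar\zeta+1$ and that $T=C_\eta\cut\delta$ applies to $\ex^\delta_{\bar\zeta}$, with result $\ex_\zeta$. The largest cardinal of an active premouse is inaccessible in it, so the maps given by initial segments of $T$ are continuous there. Hence each term of $T$ is in $T_e$ for some $e$ total in $\ex^\delta_{\bar\zeta}$, and the heights of these $T_e\cdot e$ are cofinal in $\lambda(E_\zeta)$. For such $e$ we have $r(e)<\eta_\delta$, so $S_e=T_e$ by Claim \ref{clm:low}. Since $S$ is the union of these $T$, clause \ref{emb:3} follows.
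\end{proof}

Claims \ref{clm:row} and \ref{clm:label} hold for all large $\delta$, so they give \ref{A}--\ref{C} for $\xi$, with $L_\eps=M^\eps_{\xi_\eps}$. Condition \ref{D} is vacuous. For \ref{E}, let $e$ be total in $L_\delta$, and let $e_\eps$ be its image in $L_\eps$.

Suppose that $r(e_\eps)<\xi_\eps$ for some $\eps<\theta$. Choose $\eta$ with $r(e_\eps)<\eta_\eps$. Claim \ref{clm:low} and \ref{E} for $\eta$ give \ref{E} for $\xi$, $\eps$ and $e_\eps$. Composing with \ref{E} in $\Xx_\eps$ gives it for $\delta$ and $e$.

Suppose instead that $r(e_\eps)=\xi_\eps$ for all $\eps<\theta$. By \ref{E} in the trees $\Xx_\eps$, we have $C^\delta_{r(e)}\cup(C\cut\delta)_e=C$, so we must show that $r(e_\theta)=\xi$. If not, choose $\eta>r(e_\theta)$. By \ref{R5}, $e_\theta$ is the image along row $\eta$ of some $f$ total in some $M^\eps_{\eta_\eps}$, with $\eps<\theta$ and $r(f)<\eta_\eps$. By Claim \ref{clm:low}, $e_\theta$ is also the image of $f$ along the limit row. So $f=e_\eps$, a contradiction.
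\end{scase}

The construction of $\Xx$ stops at some $\xi<\Omega$. Otherwise $\Sigma$ would give a cofinal branch of $\Xx\rest\Omega$, and its labels would form a strictly increasing $\Omega$-sequence of subsets of $\theta$.

Let $C$ be the last label. There is $\delta\in Z(C)\cap\theta$ such that for each $\eps$ in $Z=Z(C)\cap[\delta,\theta)$, the node $\xi_\eps$ is last in $\Xx_\eps$, and $C\cut\eps$ applies to its model $U_\eps$. No $\eps\in Z$ is a gap, since that would give $U_\eps=U_{\eps+1}$, and these models disagree at $\lh(F_\eps)$. So consecutive elements of $Z$ have the form $\beta_\gamma,\gamma+1$. If $\eps\in Z$ is a limit point of $Z$, then \ref{G} for $\Xx_\eps$ gives $\gamma+1<^\Uu\eps$ for all large $\gamma\in C\cap\eps$. By induction, $Z\cap[\delta,\eps]=[\delta,\eps]_\Uu$ for all $\eps\in Z$.

Thus $Z$ is a tail of a cofinal branch of $\Uu\rest\theta$, and player II chooses this branch. It does not drop after $\delta$, and its model is $(C\cut\delta)\cdot U_\delta=M_\xi$. Condition \ref{G} follows from \ref{G} for $\Xx_\delta$.
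\end{case}
This completes the recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(\ref{main:all})]
By Lemma \ref{lem:cond}, $\Sigma$ has ultrapower condensation. Lemma \ref{lem:conv} gives a strategy $\Sigma^+$ for maximal trees of length $<\Omega$, and \ref{G} and \ref{R1} give the final assertions of the theorem. Three points remain.

First, suppose that $\Uu$ has length $\Omega$. Run the construction of Case \ref{case:lim} with $\theta=\Omega$. By induction and regularity, the labels of nodes $\xi<\Omega$ are bounded in $\Omega$. A last label would be unbounded, so we obtain a tree $\Xx$ of length $\Omega$. Let $C$ be the union of the labels along $\Sigma(\Xx)$; it is unbounded. For club many $\delta<\Omega$, the set $C\cap\delta$ equals $C_\delta$ and is cofinal in $\delta$. By \ref{B} it is a label in $\Xx_\delta$. So by \ref{R3} and \ref{G}, $\gamma+1<^\Uu\delta$ for all large $\gamma\in C\cap\delta$. By Fodor's lemma, a tail of $\{\gamma+1\mid\gamma\in C\}$ is linearly ordered by $<^\Uu$, so it determines a cofinal branch. As $\mathrm{cof}(\Omega)>\om$, this branch is unique, drops finitely often, and is wellfounded.

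Second, $\Sigma^+$ extends $\Sigma$. Let $\Uu$ be a J-tree of limit length $\theta<\Omega$, via both. By \ref{N3}, $\Xx_\delta=\Uu\rest(\delta+1)$ for $\delta<\theta$, and $\Xx_\theta$ extends $\Uu\conc\Sigma(\Uu)$. For $\gamma<\theta$, the label of node $\gamma+1$ contains $\gamma$. So the label of node $\theta$ contains every $\gamma$ with $\gamma+1\in\Sigma(\Uu)$. By \ref{R3} and \ref{G}, $\Sigma^+(\Uu)=\Sigma(\Uu)$.

Third, suppose that $\Uu$ is not maximal. Let $\Uu'$ be the maximal tree with the same extenders and tree order, and follow $\Sigma^+$ on $\Uu'$. We show that $U_\theta\ins U'_\theta$ for all $\theta$. At successors this is Lemma \ref{lem:mono}(\ref{mono:1}). Let $\theta$ be a limit, and let $\delta<\eps$ range over $[0,\theta)_{\Uu'}$ above its drops. Let $S_{\delta\eps}$ be the sequence of extenders used on this branch between $\delta$ and $\eps$. The next extender after $\eps$ applies to both $U_\eps$ and $U'_\eps$. So by induction on $\eps$ and Lemma \ref{lem:mono}(\ref{mono:1}), $S_{\delta\eps}$ applies to $U_\delta$, and
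\[U_\eps\ins S_{\delta\eps}\cdot U_\delta\ins U'_\eps.\]
Hence the segments $S_{\delta\theta}\cdot U_\delta$ of $U'_\theta$ are non-increasing in $\delta$, and decrease strictly at each drop of $\Uu$. So there are finitely many drops, and the eventual value is $U_\theta$.
\end{proof}

\section{Tree conversion without condensation}

Now let $\Sigma$ be any J-strategy. Call stage $\gamma+1$ of the conversion \emph{finite} iff only finitely many labels of $\Xx_{\gamma+1}$ contain $\gamma$.

\begin{lem}\label{lem:finite}
As long as all successor stages are finite, the arguments of \S\ref{sec:conv} do not need ultrapower condensation.
\end{lem}
\begin{proof}
It was used twice: at limit steps of the copying in Case \ref{case:succ}, which now do not occur, and in Claim \ref{clm:label}. Consider the latter. If $C\cut\delta\neq\emptyset$, let $\gamma$ be its least element. For large $\eta$, the set $C_\eta\cap(\gamma+1)$ is a label of $\Xx_{\gamma+1}$ containing $\gamma$. There are finitely many of these, so $\eta_\delta$ is eventually constant. If $C\sub\delta$, then $M_\eta=M^\delta_{\eta_\delta}$ for all $\eta\in a$. By \ref{N3}, $\Xx\rest\xi$ is then an initial segment of $\Xx_\delta$, and both trees choose $a$.
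\end{proof}

\begin{lem}\label{lem:gen}
Let $\Xx$ be a J-tree, and let $\eta<\rho\le\xi$, where $\rho$ is a limit and $\xi+1<\lh(\Xx)$. Then $\lambda(E_\eta)<\nu(E_\xi)$.
\end{lem}
\begin{proof}
Fix $\eta,\rho$, let $\tau=\lambda(E_\eta)$, and let $\xi$ be the least counterexample. As $\tau$ is a limit cardinal of $\ex_\xi$ above $\crit(E_\xi)$, the height of $\dom(E_\xi)$ is below $\tau$. So $\ex_\xi$ is the $\Sigma_1$ hull of $\tau$, and $\rho_1(\ex_\xi)\le\tau$. Since $\ex_\eta^\pv$ is total in $M_\xi$, it follows that $M_\xi=(\ex_\xi,0)$.

There is $\zeta+1\le^\Xx\xi$, with no later drop on this branch, such that $E_\zeta$ has a generator $g\ge\tau$. If $\xi$ is a limit, any sufficiently late $\zeta+1$ will do. Otherwise take $\zeta+1=\xi$ and use minimality. The map $i_{\zeta+1,\xi}$ is $\Sigma_1$-elementary and fixes all ordinals $\le g$. So $g$ is $\Sigma_1$-definable over $M_{\zeta+1}$ from ordinals below $g$. This is impossible for a generator of $E_\zeta$.
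\end{proof}

\begin{lem}\label{lem:nonov}
If $\Uu$ is maximal and non-overlapping, then all successor stages are finite.
\end{lem}
\begin{proof}
Along with the construction, we prove by induction:
\begin{itemize}
\item[$(\dagger)_\theta$] If $e$ is total in $U_\theta$ and $\nu(F_\gamma)\le\mu(e)$ for all $\gamma\in B_\theta$, then $\Xx_\theta$ has finitely many nodes after $r(e)$.
\end{itemize}
This is trivial for $\theta=0$. Let $\theta=\gamma+1$. If any copying occurs in Case \ref{case:succ}, then $\dom(F_\gamma)$ is total in $U_{\beta_\gamma}$. So $(\dagger)_{\beta_\gamma}$ shows that the stage is finite. Let $\xi$ be the node at which $F_\gamma$ is used, and let $e$ be as in $(\dagger)_\theta$. If $r(e)+\om\le\xi$, then Lemma \ref{lem:gen} gives $\mu(e)<\lambda(E_{r(e)})<\nu(F_\gamma)$, a contradiction. So $(\dagger)_\theta$ holds.

Let $\theta$ be a limit, let $e$ be as in $(\dagger)_\theta$, and let $C$ be the last label of $\Xx_\theta$. Choose $\delta<^\Uu\theta$ as at the end of Case \ref{case:lim}, so that $S=C\cut\delta=B_\theta\cut\delta$ applies to $U_\delta$. Increasing $\delta$, we may assume that $e=S_f\cdot f$ for some $f$ total in $U_\delta$. The critical points of the terms of $S$ increase. So if some term were not in $S_f$, then no later term would be, and $\mu(e)$ would be below its critical point. This contradicts the choice of $e$. So $S_f=S$, and $S\sub C_{r(e)}$ by \ref{E}.

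Let $\xi>r(e)$, and take $\alpha\in C_\xi\cut C_{r(e)}$ as in \ref{R3}. The intervals $[\beta_\gamma,\gamma]$, for $\gamma\in S$, cover $[\delta,\theta)$. If $\alpha\ge\delta$, then $\beta_\gamma\le\alpha<\gamma$ for some $\gamma\in S$. But then $\alpha,\gamma\in C_\xi$, which is impossible in a chain. So $\alpha<\delta$, whence $S\sub C_\xi$, and in fact $C_\xi\cut\delta=S$.

Let $\gamma=\min S$. Then $C_\xi$ is determined by $C_\xi\cap(\gamma+1)$, which is a label of $\Xx_{\gamma+1}$ containing $\gamma$. So there are finitely many such $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(\ref{main:free})]
Passing from a tree to the maximal tree with the same extenders and tree order preserves length and the non-overlapping property. For maximal non-overlapping trees, all successor stages are finite by Lemma \ref{lem:nonov}. For maximal trees of length $\le\om+1$ they are finite because each $\Xx_n$, for $n<\om$, is finite. In both cases Lemma \ref{lem:finite} shows that the proof in \S\ref{sec:conv} applies to $\Sigma$.
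\end{proof}

\begin{thebibliography}{99}
\bibitem{fuchs} G. Fuchs, $\lambda$-structures and $s$-structures: translating the iteration strategies, \emph{Ann. Pure Appl. Logic} 162 (2011).
\bibitem{jensen} R. Jensen, \emph{Manuscript on fine structure, inner model theory, and the core model below one Woodin cardinal}, book draft.
\bibitem{martinsteel} D. A. Martin and J. R. Steel, Iteration trees, \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{mitchell} W. Mitchell, Embeddings of iteration trees, arXiv:math/9204209.
\bibitem{wdj} I. Neeman and J. R. Steel, A weak Dodd--Jensen lemma, \emph{J. Symbolic Logic} 64 (1999).
\bibitem{source} F. Schlutzenberg, Background construction for $\lambda$-indexed mice, arXiv:2101.00889.
\bibitem{stacks} F. Schlutzenberg, Iterability for (transfinite) stacks, \emph{J. Math. Log.} 21 (2021), 2150008; arXiv:1811.03880.
\bibitem{fullnorm} F. Schlutzenberg, Full normalization for transfinite stacks, arXiv:2102.03359.
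\bibitem{siskindsteel} B. Siskind and J. R. Steel, Full normalization for mouse pairs, arXiv:2207.11065.
\bibitem{outline} J. R. Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer, 2010, 1595--1684.
\bibitem{steelbook} J. R. Steel, \emph{A Comparison Process for Mouse Pairs}, Lecture Notes in Logic 51, Cambridge University Press.
\end{thebibliography}

\end{document}
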